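\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{wang}{Theorem (Wang)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\one}{\mathbf 1}

\title[Positive mass theorem with corners]{An elementary proof of the positive mass theorem on asymptotically hyperbolic manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymptotically hyperbolic manifold, positive mass theorem, corners, conformal deformation, supersolution}

\begin{document}

\begin{abstract}
We give a short proof of the positive mass theorem of Bonini and Qing for spin asymptotically hyperbolic manifolds with corners along a hypersurface. After smoothing the corner, we restore the lower bound on the scalar curvature by a conformal factor given by an explicit formula. The reduction to Wang's theorem for smooth metrics then uses only calculus, and the change of the mass aspect is known exactly.
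\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the positive mass theorem of Bonini and Qing \cite{BQ} for asymptotically hyperbolic manifolds with corners, by reducing it to the smooth case without solving any partial differential equation. The smooth theory was developed in \cite{Mo,AD,W,CH}. A corner appears when a compact manifold, the inside, is joined to an asymptotically hyperbolic one, the outside, along a common boundary $\Sigma$, so that the metric is continuous but need not be $C^1$. Such metrics arise in the study of quasi-local mass (cf.\ \cite{B,M,ST,WY}). The natural condition on $\Sigma$ can be read from the Riccati equation for a metric $dt^2+\gamma(t)$,
\begin{equation}\label{riccati}
R=R[\gamma(t)]-|\mathrm{II}|^2-H^2-2\,\partial_tH,
\qquad \mathrm{II}=\tfrac12\partial_t\gamma,\quad H=\Tr_\gamma \mathrm{II}.
\end{equation}
A downward jump of $H$ acts as positive scalar curvature concentrated on $\Sigma$.

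Let $H_-$ and $H_+$ be the mean curvatures of $\Sigma$ in the inside and outside metrics, both taken with the normal that points from the inside to the outside. The theorem to be proved is the following.

\begin{theorem}[\cite{BQ}]\label{main}
Let $(M^n,g)$, $n\ge3$, be a spin asymptotically hyperbolic manifold with corners along a hypersurface $\Sigma$, with
\[
g=\sinh^{-2}\rho\,\Bigl(d\rho^2+g_0+\frac{\rho^n}{n}h+O(\rho^{n+1})\Bigr)
\]
near infinity. If $R\ge-n(n-1)$ on each side of $\Sigma$ and $H_-\ge H_+$ on $\Sigma$, then
\begin{equation}\label{mass}
\int_{S^{n-1}}\Tr_{g_0}h\,dvol_{g_0}\ \ge\ \Bigl|\int_{S^{n-1}}x\,\Tr_{g_0}h\,dvol_{g_0}\Bigr|.
\end{equation}
\end{theorem}

As in \cite{BQ}, the case of equality is not part of the statement.

The proof in \cite{BQ} follows the plan of Miao \cite{M}: smooth the corner at a scale $\nu$, correct the scalar curvature by a conformal factor $(1+v)^{4/(n-2)}$, and apply Wang's theorem \cite{W}. There $v$ solves a perturbation of $-\Delta v+nv=0$. Its existence comes from Fredholm theory in weighted spaces, and its positivity from a generalized maximum principle. Its effect on the mass is shown to be $O(\nu^{1/(n+1)})$ by means of an approximate Green's function. This argument is still the one used in recent work \cite{SSW,V}, and the treatment of asymptotically flat initial data in \cite{JW} also rests on elliptic equations. The other known approach carries Witten's argument across the corner, as is done in various settings in \cite{ST,WY,K,KKL}. It requires solving a Dirac equation with nonsmooth coefficients or with a transmission condition on $\Sigma$.

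We keep Miao's plan, but we use only a differential inequality for $v$, and a function satisfying it can be written down. If $t$ is the signed distance to $\Sigma$ and $\chi$ is a cutoff, we take
\begin{equation}\label{formula}
v_\nu=2C_0\nu\,\Bigl(C_1\phi-\chi(t)\sqrt{t^2+\nu^2}\Bigr).
\end{equation}
Here $C_0,C_1$ are constants, and $\phi$ is a fixed supersolution of $-\Delta+n$ which equals $1$ on a large compact set and is a multiple of $\rho^n-\rho^{n+1}$ near infinity. The smoothing loses a bounded amount of scalar curvature on the strip $|t|\le\nu$. The concavity of the second term in \eqref{formula} repairs this loss, at the cost of an error $O(\nu)$ on a fixed collar. The first term absorbs that error, because the constant $1$ is a \emph{strict} supersolution of $-\Delta+n$. This yields the following statement, which needs no spin structure.

\begin{theorem}\label{approx}
Let $(M^n,g)$ satisfy the hypotheses of Theorem \ref{main}, except that $M$ need not be spin. Then there is a constant $C>0$ such that, for every small $\nu>0$, $M$ carries a smooth asymptotically hyperbolic metric $\tilde g_\nu$ with $R[\tilde g_\nu]\ge-n(n-1)$ and with mass aspect tensor $h+C\nu g_0$.
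\end{theorem}

Apart from standard curvature formulas, the only result we quote is Wang's theorem. It is the case of Theorem \ref{main} without a corner, and it is quoted in \cite{BQ} as well.

Several ingredients are borrowed, although we prove all of them. Lemma \ref{conf} is the inequality form of \cite[Lemma 1.2]{BQ}. Lemma \ref{aspect} is the radial case of \cite[Lemma 6.4]{BQ} (see also \cite{ACG}). Proposition \ref{smooth} is a simplified version of Miao's smoothing \cite{M}. Functions such as $\rho^n-\rho^{n+1}$ are standard barriers at infinity (cf.\ \cite{ACG,SSW}), and truncating a supersolution by a constant is a device used by Lohkamp \cite{L}. Finer smoothings of corners, with small pointwise loss of scalar curvature, are constructed in \cite{BMN,BH}; the second term of \eqref{formula} takes their place here. Our contribution is the choice \eqref{formula}, which removes the elliptic theory from the reduction.

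Section 2 constructs $\phi$. Sections 3 and 4 compute the effect of a conformal change on the scalar curvature and on the mass aspect. Section 5 smooths the corner and proves the two theorems.

\section{Analytic preliminaries}

In this section we fix the asymptotics and construct the supersolution $\phi$. Throughout, $n\ge3$, $\Delta=\operatorname{div}\nabla$, and $g_0$ is the round metric on the unit sphere $S^{n-1}\subset\mathbb R^n$. Like \cite{BQ}, we use the definition of \cite{W}.

\begin{definition}\label{AH}
A connected manifold $(M^n,g)$ is \emph{asymptotically hyperbolic} if it is conformally compact with conformal infinity $(S^{n-1},[g_0])$ and, on a collar $S^{n-1}\times(0,\rho_0)$ of infinity,
\begin{equation}\label{end}
g=\sinh^{-2}\rho\,(d\rho^2+g_\rho),\qquad
g_\rho=g_0+\frac{\rho^n}{n}h+O(\rho^{n+1}).
\end{equation}
Here the $g_\rho$ are metrics on $S^{n-1}$, and the expansion may be differentiated twice. We call the symmetric $2$-tensor $h$ the \emph{mass aspect tensor}.
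\end{definition}

\begin{lemma}\label{super}
Let $(M^n,g)$ be asymptotically hyperbolic and let $K\subset M$ be compact. Then there are a constant $B>0$ and a smooth function $\phi:M\to(0,1]$ such that $\phi=1$ near $K$, $\phi=B(\rho^n-\rho^{n+1})$ near infinity, and
\[
-\Delta\phi+n\phi\ge0\quad\text{on }M.
\]
\end{lemma}

\begin{proof}
For a function $F(\rho)$, \eqref{end} gives
\[
\Delta F=\sinh^2\!\rho\,F''+\Bigl(\tfrac12\sinh^2\!\rho\,\Tr_{g_\rho}\partial_\rho g_\rho-(n-2)\sinh\rho\cosh\rho\Bigr)F'.
\]
Since $\partial_\rho g_\rho=O(\rho)$, we get $\Delta\rho^k=k(k-n+1)\rho^k+O(\rho^{k+2})$. Hence $y=\rho^n-\rho^{n+1}$ satisfies
\[
-\Delta y+ny=(n+2)\rho^{n+1}+O(\rho^{n+2}).
\]
Choose $\rho_1<\min\{\rho_0,1\}$ so small that $E=\{0<\rho\le\rho_1\}$ misses $K$ and $-\Delta y+ny\ge0$ on $E$.

Let $\beta$ be a smooth concave function on $[0,\infty)$ with $\beta(s)=Bs$ near $0$, for some $B>0$, and $\beta(s)=1$ for $s\ge y(\rho_1)/2$. By concavity, $\beta'\ge0$ and $\beta(s)\ge s\beta'(s)$. Put $\phi=\beta(y)$ on $E$ and $\phi=1$ elsewhere. Then $\phi$ is smooth, $-\Delta\phi+n\phi=n$ off $E$, and on $E$
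\[
-\Delta\phi+n\phi=\beta'(y)(-\Delta y+ny)-\beta''(y)|\nabla y|^2+n\bigl(\beta(y)-y\beta'(y)\bigr)\ge0.\qedhere
\]
\end{proof}

\section{Conformal deformations}

In this section we state the inequality that the conformal factor has to satisfy.

\begin{lemma}\label{conf}
Let $v\ge0$ be a smooth function on a Riemannian manifold $(M^n,g)$ with
\begin{equation}\label{ineq}
\frac{4(n-1)}{n-2}(-\Delta v+nv)+\bigl(R+n(n-1)\bigr)(1+v)\ge0.
\end{equation}
Then $\tilde g=(1+v)^{4/(n-2)}g$ satisfies $R[\tilde g]\ge-n(n-1)$.
\end{lemma}

\begin{proof}
Put $u=1+v$ and $p=\frac{n+2}{n-2}$. The conformal transformation law gives
\[
u^p\bigl(R[\tilde g]+n(n-1)\bigr)=-\frac{4(n-1)}{n-2}\Delta v+\bigl(R+n(n-1)\bigr)u+n(n-1)(u^p-u).
\]
By Bernoulli's inequality, $u^p-u\ge(p-1)v=\frac4{n-2}v$. So the right-hand side is at least the left-hand side of \eqref{ineq}.
\end{proof}

\section{Asymptotic behavior}

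Near infinity our conformal factor depends on $\rho$ alone. The normal form \eqref{end} is therefore restored by changing this one variable.

\begin{lemma}\label{aspect}
Let $(M^n,g)$ be asymptotically hyperbolic with mass aspect tensor $h$. Let $v\ge0$ be smooth, with $v=A(\rho^n-\rho^{n+1})$ near infinity for a constant $A$. Then $\tilde g=(1+v)^{4/(n-2)}g$ is asymptotically hyperbolic with mass aspect tensor
\[
\tilde h=h+\frac{4(n+1)}{n-2}A\,g_0.
\]
\end{lemma}

\begin{proof}
Near infinity $\tilde g=U(\rho)^2g$, where $U$ is smooth up to $\rho=0$ and $U=1+\alpha\rho^n+O(\rho^{n+1})$ with $\alpha=\frac{2A}{n-2}$. For small $\rho$ define $\tilde\rho$ by
\[
\tanh\frac{\tilde\rho}2=\tanh\frac\rho2\,\exp\int_0^\rho\frac{U(s)-1}{\sinh s}\,ds .
\]
The integrand is smooth up to $s=0$ and equals $\alpha s^{n-1}+O(s^n)$. So $\tilde\rho$ is a smooth function of $\rho$ up to $\rho=0$, and
\[
\tilde\rho=\rho+\frac\alpha n\rho^{n+1}+O(\rho^{n+2}),\qquad
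\lambda:=\frac{d\tilde\rho}{d\rho}=1+\frac{(n+1)\alpha}{n}\rho^n+O(\rho^{n+1}).
\]
Logarithmic differentiation of the definition gives $\lambda/\sinh\tilde\rho=U/\sinh\rho$. Therefore
\[
\tilde g=\sinh^{-2}\tilde\rho\,(d\tilde\rho^2+\lambda^2g_\rho),\qquad
\lambda^2g_\rho=g_0+\frac{\tilde\rho^n}{n}\bigl(h+2(n+1)\alpha\,g_0\bigr)+O(\tilde\rho^{n+1}).
\]
Both $\lambda$ and the change of variable are smooth up to the boundary. Hence the regularity of the compactified metric and the differentiability of the expansion are preserved.
\end{proof}

\section{Proof of the main theorem}

We begin with the smooth positive mass theorem of \cite{W}, in the form that we need.

\begin{wang}
A smooth spin asymptotically hyperbolic manifold $(M^n,g)$ with $R\ge-n(n-1)$ satisfies \eqref{mass}.
\end{wang}

\begin{definition}
We say that $(M^n,g)$ is \emph{asymptotically hyperbolic with corners along $\Sigma$} if the following hold. The manifold $M$ is the union of a compact inside $M_-$ and an outside $M_+$ with common smooth boundary $\Sigma=M_-\cap M_+$. The metric $g$ is continuous on $M$ and smooth up to $\Sigma$ on each of $M_\pm$. At infinity it is as in Definition \ref{AH}.
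\end{definition}

For the rest of the paper we assume that $R\ge-n(n-1)$ on $M_\pm$ and $H_-\ge H_+$ on $\Sigma$. Gauss coordinates on the two sides identify a neighborhood of $\Sigma$ with $N=\Sigma\times[-\delta,\delta]$, in such a way that $t>0$ on the outside and
\[
g=dt^2+\gamma^\pm(t)\quad\text{for }\pm t\ge0,\qquad
\gamma^+(0)=\gamma^-(0)=:\gamma_0,\qquad
H_\pm=\tfrac12\Tr_{\gamma_0}\partial_t\gamma^\pm(0).
\]
As in \cite{M}, we give $M$ the smooth structure in which these coordinates are smooth. It agrees with the given one on $M_\pm$. By uniqueness of collars it has the same diffeomorphism type, so the spin condition is unaffected.

We take $0<\nu<\delta/2$ and write $N_\nu=\{|t|\le\nu\}$. Primes denote $t$-derivatives, and $\one_S$ is the indicator function of a set $S$. All constants, including those in $O(\cdot)$, are independent of $\nu$.

\begin{proposition}\label{smooth}
There is a constant $C_0>0$ with the following property. For every small $\nu$ there is a smooth metric $g_\nu$ on $M$ which equals $g$ off $N_\nu$ and satisfies
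\begin{equation}\label{loss}
R[g_\nu]+n(n-1)\ge-C_0\one_{N_\nu}.
\end{equation}
On $N$ it has the form $dt^2+\gamma_\nu(t)$, and the level sets of $t$ have mean curvature $H_\nu=O(1)$.
\end{proposition}

\begin{proof}
Extend $\gamma^\pm$ smoothly to $|t|\le\delta$ as symmetric tensors on $\Sigma$. They agree at $t=0$, so both
\[
a=\frac{\gamma^++\gamma^-}{2}\qquad\text{and}\qquad b=\frac{\gamma^+-\gamma^-}{2t}
\]
are smooth on $N$. Moreover,
\[
g=dt^2+a+|t|\,b\quad\text{on }N,\qquad \Tr_{\gamma_0}b(0)=H_+-H_-.
\]
Fix a smooth convex function $\sigma$ with $\sigma(s)=|s|$ for $|s|\ge1$, for instance the convolution of $|s|$ with an even mollifier. Put $\sigma_\nu(t)=\nu\sigma(t/\nu)$ and
\[
\gamma_\nu=a+\sigma_\nu(t)\,b .
\]
Define $g_\nu=dt^2+\gamma_\nu$ on $N$ and $g_\nu=g$ elsewhere. Then $g_\nu$ is smooth and equals $g$ off $N_\nu$, so only $N_\nu$ needs to be examined.

On $N_\nu$ we have $0\le\sigma_\nu\le\nu$, $|\sigma_\nu'|\le1$ and $0\le\sigma_\nu''=O(1/\nu)$. Hence
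\[
\gamma_\nu(t)=\gamma_0+O(\nu)\ \text{ in }C^2(\Sigma),\qquad
\gamma_\nu'=O(1),\qquad \gamma_\nu''=\sigma_\nu''\,b+O(1).
\]
Thus, for small $\nu$, $g_\nu$ is a metric, and the terms $R[\gamma_\nu(t)]$, $\mathrm{II}$ and $H=H_\nu$ in \eqref{riccati} are $O(1)$. Since $2H_\nu'=\Tr_{\gamma_\nu}\gamma_\nu''-|\gamma_\nu'|^2$, we obtain
\[
R[g_\nu]=-\sigma_\nu''\Tr_{\gamma_\nu}b+O(1)=\sigma_\nu''\bigl(H_--H_++O(\nu)\bigr)+O(1)=\sigma_\nu''\,(H_--H_+)+O(1).
\]
The first term on the right is nonnegative, which proves \eqref{loss}.
\end{proof}

Next we estimate the second term of \eqref{formula}. Fix a smooth function $\chi(t)$ with values in $[0,1]$, equal to $1$ for $|t|\le\delta/2$ and compactly supported in $(-\delta,\delta)$. Let
\[
\psi_\nu=\chi(t)\sqrt{t^2+\nu^2}\quad\text{on }N,\qquad \psi_\nu=0\quad\text{off }N.
\]

\begin{lemma}\label{bump}
There is a constant $C_1>0$ such that, for every small $\nu$, we have $0\le\psi_\nu\le C_1$ and
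\begin{equation}\label{gain}
\Delta_{g_\nu}\psi_\nu-n\psi_\nu\ge\frac1{3\nu}\one_{N_\nu}-nC_1\one_N.
\end{equation}
\end{lemma}

\begin{proof}
On $N$ the function $q=\sqrt{t^2+\nu^2}$ satisfies $0<q\le2\delta$ and $|q'|\le1$. Therefore $\psi_\nu=O(1)$ and
\[
\Delta_{g_\nu}\psi_\nu-n\psi_\nu=\psi_\nu''+H_\nu\psi_\nu'-n\psi_\nu=\chi q''+O(1).
\]
Now $q''=\nu^2/q^3$ is positive. On $N_\nu$ we have $\chi=1$ and $q''\ge1/(2\sqrt2\,\nu)\ge1/(3\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Apply Lemma \ref{super} to one of the metrics $g_\nu$, with $K=N$, to obtain $\phi$ and $B$. All the $g_\nu$ agree off $N$, and $\phi=1$ near $N$. So this one function satisfies
\begin{equation}\label{phi}
-\Delta_{g_\nu}\phi+n\phi\ge n\one_N
\end{equation}
for every small $\nu$. Set
\[
v_\nu=2C_0\nu\,(C_1\phi-\psi_\nu),\qquad \tilde g_\nu=(1+v_\nu)^{4/(n-2)}g_\nu .
\]
Since $\phi=1$ on the support of $\psi_\nu$, we have $0\le v_\nu\le2C_0C_1\nu$, which is at most $1$ for small $\nu$. Adding \eqref{gain} to $C_1$ times \eqref{phi} gives
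\[
-\Delta_{g_\nu}v_\nu+nv_\nu\ge\tfrac23C_0\one_{N_\nu}.
\]
Together with \eqref{loss} and $\frac{4(n-1)}{n-2}\ge4$, this yields
\[
\frac{4(n-1)}{n-2}(-\Delta_{g_\nu}v_\nu+nv_\nu)+\bigl(R[g_\nu]+n(n-1)\bigr)(1+v_\nu)\ge\bigl(\tfrac83-2\bigr)C_0\one_{N_\nu}\ge0.
\]
By Lemma \ref{conf}, $R[\tilde g_\nu]\ge-n(n-1)$.

Near infinity, $g_\nu=g$ and $v_\nu=2C_0C_1B\nu\,(\rho^n-\rho^{n+1})$. By Lemma \ref{aspect}, $\tilde g_\nu$ is asymptotically hyperbolic with mass aspect tensor $h+C\nu g_0$, where $C=\frac{8(n+1)}{n-2}C_0C_1B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Wang's theorem to $(M,\tilde g_\nu)$. Since $\int_{S^{n-1}}x\,dvol_{g_0}=0$, it gives
\[
\int_{S^{n-1}}\Tr_{g_0}h\,dvol_{g_0}+(n-1)C\nu\,\mathrm{vol}(S^{n-1})\ \ge\ \Bigl|\int_{S^{n-1}}x\,\Tr_{g_0}h\,dvol_{g_0}\Bigr|.
\]
Letting $\nu\to0$ proves \eqref{mass}.
\end{proof}

\begin{remark}
The spin condition was used only to quote Wang's theorem. By Theorem \ref{approx}, inequality \eqref{mass} holds with corners on any manifold on which it holds for smooth metrics. For the smooth theorem without the spin condition, see \cite{HKLZ} and the references in \cite{SSW}.
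\end{remark}

\end{document}
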